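\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\pp{\mathfrak p}
\def\cS{\mathcal S}
\def\cB{\mathcal B}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\ord{\operatorname{ord}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Congruences for truncated $G$-functions at algebraic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of the Siegel--Shidlovsky--Beukers theorem for truncated $G$-functions modulo primes.
Let $t$ be an algebraic number whose height is small compared with the logarithm of its degree. For most primes,
every congruence of bounded degree modulo $p^s$ between the truncated sums at $t$ is a specialization of a
polynomial congruence. The coefficients may be arbitrary algebraic numbers. It follows that such congruences
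force identities between the infinite series, and that the truncations of algebraically independent
$G$-functions are independent up to any given degree at all but finitely many points of bounded height.
The logarithmic condition is best possible.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The evaluation of a series is often accompanied by a congruence for its partial sums. A typical pair is
$$
\sum_{k=0}^{\infty}\frac{\binom{2k}{k}}{16^k(2k+1)}=\frac{\pi}{3},\qquad
\sum_{k=0}^{(p-3)/2}\frac{\binom{2k}{k}}{16^k(2k+1)}\equiv\frac{(-1)^{\frac{p+1}{2}}}{36}\,p^2B_{p-3}\pmod{p^3}.
$$
Kh.~Hessami Pilehrood, T.~Hessami Pilehrood and R.~Tauraso \cite{HHT} obtained this congruence, and several others,
from polynomial congruences for sums of the form
\begin{equation}\label{sums}
\sum_{k}\frac{\binom{2k}{k}t^k}{(2k+1)^j}\qquad\text{and}\qquad\sum_{k}\frac{\binom{2k}{k}t^k}{k^j}.
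\end{equation}
At a few special points $t$ these sums reduce to Bernoulli numbers and Fermat quotients.
One would like to know how rare such points are, whether a numerical congruence must come from a polynomial one,
and whether it must reflect an identity between infinite series.

The conjectures of Kaneko and Zagier \cite{KZ} and of Rosen \cite{Ro} on finite periods predict that there are no accidental
congruences. Very little is proved in this direction; see \cite{LZ,MS} for some irrationality and transcendence results.
Only in 2026 did Matsusaka \cite{Ma} show that $B_{p-3}$ and $B_{p-5}$ do not both vanish modulo every large prime.
Bachmann \cite{Ba} then proved that there are infinitely many non-Wolstenholme primes and infinitely many non-Wieferich primes,
and positive proportions were obtained in \cite{W1,W2}. These papers use determinants that are divisible by many primes.
They treat particular constants, and each proof ends in a numerical inequality.

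For complex values there are general theorems. Every algebraic relation between values of $E$-functions at a nonzero
regular point is the specialization of a functional relation (Siegel, Shidlovsky and Beukers \cite{Be}). For $G$-functions
there are results of this kind for relations of bounded degree at points close to the origin (Bombieri \cite{Bo}, Andr\'e \cite{An1}).

Our aim is a theorem of the same type for congruences. It applies to all $G$-functions with rational coefficients, and thus to the sums
\eqref{sums}, to finite polylogarithms and to truncated hypergeometric series.
For a set $\cS$ of prime ideals of a number field $K$ put
$$
\delta_p(\cS)=\sum_{\pp\in\cS,\ \pp\mid p}\frac{[K_\pp:\QQ_p]}{[K:\QQ]},
$$
and define the upper logarithmic density and the upper natural density by
$$
\overline\delta_{\log}(\cS)=\limsup_{y\to\infty}\frac1{\log y}\sum_{p\le y}\delta_p(\cS)\frac{\log p}{p},\qquad
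\overline\delta(\cS)=\limsup_{y\to\infty}\frac1{y}\sum_{p\le y}\delta_p(\cS)\log p.
$$
Both are subadditive and equal $1$ for the set of all prime ideals. Throughout, $t\in K$ is an algebraic number of degree $L\ge2$
and absolute logarithmic height $h(t)$. We show that a congruence of bounded degree between truncated sums at $t$
is the specialization of one fixed polynomial congruence, except on a set $\cS$ with
\begin{equation}\label{thin}
\overline\delta_{\log}(\cS)\le C\sqrt{\frac{1+h(t)}{\log L}}\qquad\text{and}\qquad
\overline\delta(\cS)\le C\sqrt{h(t)+L^{-1/C}}
\end{equation}
(Theorem~\ref{T1}). The constant $C$ does not depend on $t$, on $K$ or on the coefficients of the congruence.
A congruence that holds more often than \eqref{thin} allows therefore forces the same relation between the infinite series
(Theorem~\ref{T2}), and algebraically independent series have independent truncations (Theorem~\ref{T3}).

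These results fall short of the conjectures in two respects. The degree of the relations has to be bounded, and
\eqref{thin} is trivial when $L$ is small. In particular we prove nothing at rational points, where the question includes
problems of Wieferich type.

The proof uses an interpolation determinant in the sense of Laurent \cite{La}. We extend the given relation at each conjugate of $t$
to a solution of the adjoint differential system. Modulo $p$, long jets of these solutions lie on one hypersurface of degree $O(p)$.
This makes the determinant divisible by a power of $p$ with exponent proportional to $1/p$, and the divergence of $\sum(\log p)/p$
then outweighs the height of $t$. The same divergence is used, with a discriminant, by Bombieri and Zannier \cite{BZ}.

In Section~\ref{Section2} we construct the determinant and bound its height. In Section~\ref{Section3} we estimate its $p$-adic
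valuations and prove the lifting theorem. Section~\ref{Section4} contains the consequences for identities and algebraic independence.
In Section~\ref{Section5} we treat some classical sums and show that $\log L$ in \eqref{thin} cannot be replaced by a function of faster growth.

\section{Results concerning differential systems}\label{Section2}

A series $\sum a_kx^k\in\QQ[[x]]$ is a {\it $G$-function} if it satisfies a nonzero linear differential equation over $\QQ(x)$,
and if both $|a_k|$ and the least common denominator of $a_0,\dots,a_k$ grow at most exponentially.
Consider a system $y'=By$ with $B\in M_m(\QQ(x))$, and let $q\in\ZZ[x]$ be a nonzero polynomial with $qB\in M_m(\ZZ[x])$.
Its solutions satisfy $q^ky^{(k)}/k!=P_ky$, where
\begin{equation}\label{rec}
P_0=I,\qquad (k+1)P_{k+1}=qP_k'-kq'P_k+P_k\,qB.
\end{equation}
We call it a {\it $G$-system} if the least common denominator of the coefficients of $P_0,\dots,P_k$ grows at most exponentially
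(Galochkin's condition). This depends only on the underlying differential module. We shall use the following known facts.

\begin{enumerate}
\item[(i)] (Chudnovsky; \cite[Chapter VIII]{DGS}) A system having a solution whose components are $G$-functions,
linearly independent over $\QQ(x)$, is a $G$-system. The equation $xy'=\alpha y$ with $\alpha\in\QQ$ is a $G$-system.

\item[(ii)] (\cite[Chapter IV]{An1}, \cite[Section 3]{An2}) The class of $G$-systems is closed under duals, tensor products,
subquotients and extensions. A $G$-system has only regular singularities on $\mathbb P^1(\CC)$.

\item[(iii)] (Fuchs's relation; \cite[Chapter XV]{In}) If a Fuchsian operator of order $r$ has exponents
$\alpha_{a,1},\dots,\alpha_{a,r}$ at $a\in\mathbb P^1(\CC)$, then
$$\sum_a\Bigl(\alpha_{a,1}+\dots+\alpha_{a,r}-\binom r2\Bigr)=-r(r-1).$$

\item[(iv)] (Bertini--Noether; \cite[Th\'eor\`eme 9.7.7]{EGA}) If finitely many polynomials over a number field generate
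an absolutely prime ideal, then so do their reductions modulo almost all primes.
\end{enumerate}

Here and below, ``almost all'' means all but finitely many. The first lemma is a standard property of Hilbert functions.

\begin{lemma}\label{L1}
Let $I$ be a homogeneous ideal of a polynomial ring in $m$ variables over a field, and let $\rho_k$ be the codimension of $I_k$ in the space
of forms of degree $k$. Then $\rho_{R-i}\ge(1-2mi/R)\rho_R$ for $1\le i\le R/2$.
\end{lemma}

\begin{proof}
After passing to an initial ideal we may assume that $I$ is generated by monomials. Give a pair $(\xi^{\mathbf a},n)$,
with $\xi^{\mathbf a}\notin I$ of degree $k$ and $1\le n\le m$, the weight $a_n+1$. The total weight is $(k+m)\rho_k$, and the pairs
with $\xi_n\xi^{\mathbf a}\notin I$ have total weight $(k+1)\rho_{k+1}$. Hence $\rho_k\ge(1-\frac{m-1}{k+m})\rho_{k+1}$.
Multiply these inequalities for $R-i\le k<R$.
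\end{proof}

Until the end of the proof of Proposition~\ref{P1} we fix a $G$-system $y'=By$ of size $m$, a point $t\in K$ with $q(t)\ne0$,
and a nonzero vector $\beta\in K^m$. Put $z=x-t$ and let $\varphi\in K[[z]]^m$ be the solution of the adjoint system
$$
\varphi'=-B^{\mathsf T}\varphi,\qquad \varphi|_{z=0}=\beta.
$$
Let $R$ be a positive integer. Choose a set $\cB$ of monomials of degree $R$ in $\xi=(\xi_1,\dots,\xi_m)$ whose values at $\varphi$
form a basis of the $\QQ(x)$-space spanned by the values of all such monomials. Its cardinality $\rho$ satisfies
$1\le\rho\le(R+1)^{m-1}$.

Let $\Omega\subset\CC$ be the Galois closure of $K$. For an embedding $\sigma\colon K\to\Omega$, the series $\sigma\varphi$ is obtained by applying
$\sigma$ to the coefficients of $\varphi$. For $G\in\Omega[x,\xi]$ we write
$$G[\sigma]=G(\sigma t+z,\sigma\varphi)\in\Omega[[z]].$$
The constants $C_1,C_2,\dots$ are independent of $t$, $K$, $\beta$ and $R$. The symbols $O(1)$ and $o(1)$ refer to a parameter $N\to\infty$
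and may depend on all these data.

The following zero estimate is proved by the usual method based on Fuchs's relation (compare \cite{BB}).

\begin{lemma}\label{L2}
Let $G=\sum_{\mu\in\cB}G_\mu(x)\mu\ne0$, where the $G_\mu\in\QQ[x]$ have degree less than $N$. Then
$\ord_zG(x,\varphi)\le\rho N/L+O(1)$.
\end{lemma}

\begin{proof}
The vector $(\mu(\varphi))_{\mu\in\cB}$ satisfies a system $y'=B_1y$ over $\QQ(x)$, which has regular singularities by (ii).
Define row vectors by $g_0=(G_\mu)$ and $g_{k+1}=g_k'+g_kB_1$, so that $(g_0y)^{(k)}=g_ky$ for every solution $y$.
Let $r\le\rho$ be maximal such that $g_0,\dots,g_{r-1}$ are linearly independent over $\QQ(x)$.
The relation expressing $g_r$ gives an operator $\mathcal L$ of order $r$ over $\QQ(x)$ that annihilates all the functions $g_0y$.
These functions span a space of dimension $r$, because a fundamental matrix is invertible. So they are all the solutions of $\mathcal L$,
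and $\mathcal L$ is Fuchsian.

At a finite point that is not a pole of $B_1$, the exponents of $\mathcal L$ are distinct nonnegative integers, so the corresponding
term in (iii) is nonnegative. At the poles of $B_1$ their real parts are at least $-O(1)$, and at infinity at least $-N-O(1)$.
The series $G(x,\varphi)$ is nonzero by the choice of $\cB$. Since $\mathcal L$ is defined over $\QQ$, the order of this series is an exponent
of $\mathcal L$ at each of the $L$ conjugates of $t$. Now (iii) gives $L\ord_zG(x,\varphi)\le rN+O(1)$.
\end{proof}

For a prime $p$ unramified in $\Omega$, let $\bar v_p(\alpha)$ be the mean of the valuations $v_w(\alpha)$ over the primes $w$ of $\Omega$ above $p$.

\begin{lemma}\label{L3}
Suppose that $u=(R+1)^m/L\le1$. For every large $N$ there is an integer $T\le N/R$ such that the matrix
$$
\cM=\Bigl([z^\tau]\,(x^n\mu)[\sigma]\Bigr),
$$
with rows $(\sigma,\tau)$, $0\le\tau<T$, and columns $(n,\mu)$, $0\le n<N$, $\mu\in\cB$, has rank $\rho N$.
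Every nonzero minor $\Delta$ of $\cM$ of order $\rho N$ satisfies
\begin{equation}\label{upper}
\sum_{p}\bar v_p(\Delta)\log p\le\rho N^2\Bigl(C_1\bigl(h(t)+\sqrt u\bigr)+o(1)\Bigr),
\end{equation}
where $p$ runs over any finite set of primes that are unramified in $\Omega$ and at which $t$ is integral.
\end{lemma}

\begin{proof}
Take $T=\rho N/L+O(1)$ larger than the bound in Lemma~\ref{L2}. Since $R\rho<(R+1)^m$, we have $RT\le uN$ for large $N$.
The $\QQ$-linear map $G\mapsto G(x,\varphi)\bmod z^T$ is injective. It stays injective after tensoring with $\Omega$, and then its matrix is $\cM$.

Let $P_k$ be the matrices \eqref{rec} of the adjoint system, which is a $G$-system by (ii), and let $d_T\le C_2^T$ be the common
denominator of $P_0,\dots,P_T$. By \eqref{rec}, the entries of $P_k$ have degree at most $C_3k$ and length at most $C_3^k$. Here the length is the
sum of the absolute values of the coefficients. We have
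$$\varphi=\sum_{k\ge0}q(t)^{-k}P_k(t)\beta\,z^k.$$
Multiply the row $(\sigma,\tau)$ by $d_T^{\,R}q(\sigma t)^T$. Each of its entries becomes the value at $(\sigma t,\sigma\beta)$ of a polynomial in
$\ZZ[x,\xi]$ of degree at most $N+C_4T$ in $x$, of degree $R$ in $\xi$, and of length at most
$$
e^{C_4RT}\sum_{k<T}\binom Nk\le e^{C_4uN}(e/u)^{uN}\le e^{(C_4+2)\sqrt u\,N}.
$$
The minor $\Delta$ turns into a number $\Delta^*\ne0$ with
$$
h(\Delta^*)\le\log(\rho N)!+\rho N\Bigl((N+C_4T)h(t)+R\,h(1:\beta)+(C_4+2)\sqrt u\,N\Bigr).
$$
For the primes under consideration $\bar v_p(\Delta)\le\bar v_p(\Delta^*)$, and the product formula gives
$\sum_p\bar v_p(\Delta^*)\log p\le h(\Delta^*)$.
\end{proof}

\section{Polynomial congruences}\label{Section3}

Let $\kappa$ and $s$ be positive integers. Suppose that for each $p$ in some set of primes we are given a vector $Y_p\in\ZZ_{(p)}[x]^m$ with
\begin{equation}\label{family}
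\deg Y_p\le\kappa p,\qquad qY_p'\equiv qBY_p\pmod{p^s}.
\end{equation}
Only prime ideals above these primes are considered. Valuations are extended to rational functions by the Gauss norm.

Let $W\subset K(x)^m$ be the common kernel of all linear forms over $K(x)$ that vanish at $\varphi$, so that $\varphi\in W\otimes K((z))$.
The $K[x]$-module $W\cap K[x]^m$ is a direct summand of $K[x]^m$; let $b_1,\dots,b_a$ be a basis of it.
Then $\varphi=\sum\psi_kb_k$ with $\psi_k\in K[[z]]$, and the vector
\begin{equation}\label{defb}
b=\sum_{k=1}^a\psi_k|_{z=0}\;b_k\in K[x]^m\qquad\text{satisfies}\qquad b(t)=\beta.
\end{equation}
For $0\le j<s$ put
$$
\cS_j=\Bigl\{\pp:\ \min_kv_\pp(b_k\cdot Y_p)=j\quad\text{and}\quad\beta\cdot Y_p(t)\equiv0\!\!\pmod{\pp^{j+1}}\Bigr\}.
$$
Fix $j$. For a prime $w$ of $\Omega$, with local ring $\cO_w$ and residue field $k_w$, let $\Sigma(w)$ be the set of embeddings $\sigma$ with
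$\sigma^{-1}(w)\in\cS_j$. The next lemma is the main step.

\begin{lemma}\label{L4}
Put $\gamma=2m+\kappa+2$. In the situation of Lemma~\ref{L3}, let $N$ be large, $p\ge N/R$ and $w\mid p$. Then $\cM$ has entries in $\cO_w$.
For each $i\ge1$, the columns of $\cM$, restricted to the rows with $\sigma\in\Sigma(w)$ and reduced modulo $w^i$, lie in an $\cO_w$-module with
at most $\gamma\rho ip$ generators.
\end{lemma}

\begin{proof}
As $p\ge N/R$, we may discard any finite set of primes that does not depend on $N$. In particular $p$ is unramified in $\Omega$,
all $\sigma t$ and $\sigma\beta$ are $w$-integral, and all $q(\sigma t)$ are $w$-units. By the differential equation, the coefficients of
$1,z,\dots,z^{p-1}$ in $\sigma\varphi$ are $w$-integral. Since $T\le p$, the first assertion follows.

Write $\Sigma=\Sigma(w)$, and note that there are only finitely many possibilities for this set. We may assume that $\Sigma$ is not empty, that
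$i\le R/2$ and that $i(\kappa+1)p\le N$. Indeed, if one of these two inequalities fails, then $\gamma\rho ip$ is at least the number $\rho N$ of columns.

\smallskip
{\it Step 1. A linear form that is small on the jets.}
Choose a projection of $\Omega(x)^m$ onto the span of the vectors $\sigma b_k$ with $\sigma\in\Sigma$. Multiply it by a nonzero polynomial $\pi(x)$
to obtain a matrix $\Pi$ with polynomial entries. Then $\Pi\,\sigma b_k=\pi\,\sigma b_k$ and $\Pi\,\sigma\varphi=\pi\,\sigma\varphi$ for $\sigma\in\Sigma$. Put
$$
\ell(x,\xi)=p^{-j}\,Y_p(x)\cdot\bigl(\Pi(x)\xi\bigr).
$$
The columns of $\Pi$ are fixed $\Omega(x)$-linear combinations of the $\sigma b_k$, and $v_w(\sigma b_k\cdot Y_p)\ge j$.
So for large $p$ we have $\ell\in\cO_w[x,\xi]$ and $\deg_x\ell\le(\kappa+1)p$. By the definition of $\cS_j$,
\begin{equation}\label{nonzero}
\text{for each $\sigma\in\Sigma$ there is $k$ with }\ \ell(x,\sigma b_k)\not\equiv0\pmod w.
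\end{equation}
On the other hand,
$$(Y_p\cdot\sigma\varphi)'=(Y_p'-BY_p)\cdot\sigma\varphi.$$
By \eqref{family}, the coefficients of $z,\dots,z^{p-1}$ in $Y_p\cdot\sigma\varphi$ are therefore divisible by $w^s$.
For $\sigma\in\Sigma$ the constant term is divisible by $w^{j+1}$. Hence
\begin{equation}\label{small}
\ell[\sigma]\equiv0\pmod{(w,z^T)}\qquad(\sigma\in\Sigma).
\end{equation}

\smallskip
{\it Step 2. The form $\ell$ is not a zero divisor modulo $w$.}
Let $\mathfrak a^\sigma$ be the kernel of the homomorphism $\Omega[x,\xi]\to\Omega[[z]][\lambda]$ given by $x\mapsto\sigma t+z$ and
$\xi\mapsto\lambda\,\sigma\varphi$. It is homogeneous in $\xi$. It is absolutely prime, because $\Omega[[z]][\lambda]$ remains a domain after any finite
extension of $\Omega$. Let $I^\sigma$ be the ideal that it generates in $\Omega(x)[\xi]$, and put $I=\bigcap_{\sigma\in\Sigma}I^\sigma$.

Fix generators of $\mathfrak a^\sigma$ that are homogeneous in $\xi$; they have positive degree. By (iv), for large $p$ their reductions generate a prime
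ideal of $k_w[x,\xi]$, and hence a prime ideal $\bar I^\sigma$ of $k_w(x)[\xi]$. The rank of a fixed matrix over $\Omega(x)$ is preserved modulo almost all $w$.
So in each degree $n\le R$ the reduction of $I^\sigma_n$ is $\bar I^\sigma_n$, and the reduction $\bar I_n$ of $I_n$ is $\bigcap_{\sigma\in\Sigma}\bar I^\sigma_n$.

The elements of $I_1^\sigma$ vanish at every $\sigma b_k$. By \eqref{nonzero}, the reduction $\bar\ell$ lies in none of the prime ideals $\bar I^\sigma$
with $\sigma\in\Sigma$. Thus, for a form $G$ of degree $R-i$ over $k_w(x)$,
\begin{equation}\label{nzd}
\bar\ell^{\,i}G\in\bar I_R\quad\Longrightarrow\quad G\in\bar I_{R-i}.
\end{equation}

\smallskip
{\it Step 3. Counting generators.}
Let $\rho_n$ be the codimension of $I_n$, and let $M$ be the number of monomials of degree $R$. Relations over $\QQ(x)$ between the series $\mu(\varphi)$
also hold for their conjugates. So $\cB$ spans the forms of degree $R$ modulo $I_R$, and $\rho_R\le\rho$.
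Choose a basis $G_1,\dots,G_{M-\rho_R}$ of $I_R$ whose coefficients are polynomials in $x$ of degree at most $c=O(1)$.
Choose $\rho_{R-i}$ monomials $\eta$ of degree $R-i$ that are independent modulo $I_{R-i}$.
By \eqref{nzd}, the reductions of the $G_k$ and of the $\ell^i\eta$ are together linearly independent over $k_w(x)$. In particular $\rho_{R-i}\le\rho_R$.

Let $\mathcal P$ be the free $\cO_w$-module, of rank $MN$, of forms of degree $R$ in $\xi$ with coefficients of degree less than $N$ in $x$. The elements
$$
x^nG_k\quad(0\le n<N-c),\qquad x^n\ell^i\eta\quad(0\le n<N-i(\kappa+1)p)
$$
are independent modulo $w$, so they are part of a basis of $\mathcal P$. By \eqref{small} they lie in the kernel of the map
$G\mapsto\bigl(G[\sigma]\bmod(w^i,z^T)\bigr)_{\sigma\in\Sigma}$. The image of this map contains our columns, and it is generated by at most
$$
Mc+(\rho_R-\rho_{R-i})N+\rho_{R-i}\,i(\kappa+1)p\le Mc+\rho i\Bigl(\frac{2mN}{R}+(\kappa+1)p\Bigr)\le\gamma\rho ip
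$$
elements. Here we used Lemma~\ref{L1} and $p\ge N/R\ge Mc$.
\end{proof}

\begin{proposition}\label{P1}
Let $b$ be the vector \eqref{defb}. The set $\cS$ of prime ideals $\pp$ of $K$ with
$$
\beta\cdot Y_p(t)\equiv0\pmod{\pp^s}\qquad\text{and}\qquad b(x)\cdot Y_p(x)\not\equiv0\pmod{\pp^s}
$$
satisfies \eqref{thin}, with a constant $C$ depending only on $B$, $q$, $\kappa$ and $s$.
\end{proposition}

\begin{proof}
Up to a finite set, $\cS$ is contained in $\cS_0\cup\dots\cup\cS_{s-1}$. So it suffices to treat one $\cS_j$; write $\delta_p=\delta_p(\cS_j)$.
By enlarging $C$ we may assume that $L$ is large in terms of $m$. Let $R$ satisfy $u=(R+1)^m/L\le1$, and take a nonzero minor $\Delta$ as in Lemma~\ref{L3}.

Let $p\ge N/R$ and $w\mid p$, and let $n_w$ be the number of rows $(\sigma,\tau)$ of $\Delta$ with $\sigma\in\Sigma(w)$.
The matrix formed by these rows has $n_w$ elementary divisors. By Lemma~\ref{L4}, at most $\gamma\rho ip$ of them are not divisible by $w^i$.
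The other rows are $w$-integral, so
$$
v_w(\Delta)\ge\sum_{i\ge1}\max(n_w-\gamma\rho ip,\,0)\ge\frac{n_w^2}{2\gamma\rho p}-\frac{n_w}2.
$$
For a fixed $\sigma$, the proportion of the primes $w\mid p$ with $\sigma\in\Sigma(w)$ is $\delta_p$. The mean of $n_w$ is therefore $\delta_p\rho N$, and by convexity
$$
\bar v_p(\Delta)\ge\frac{\rho N^2\delta_p^2}{2\gamma p}-\frac{\rho N}{2}.
$$
Let $\lambda>1$ and $N=\lfloor Ry\rfloor$. We sum over $y<p\le\lambda y$ and compare with \eqref{upper}. Using Chebyshev's bound we obtain
\begin{equation}\label{key}
\limsup_{y\to\infty}\sum_{y<p\le\lambda y}\delta_p^2\,\frac{\log p}{p}\le C_5\left(h(t)+\sqrt{\frac{(R+1)^m}{L}}+\frac\lambda R\right).
\end{equation}

First take $\lambda=R=\lfloor L^{1/m}\rfloor-1$ and add \eqref{key} over consecutive intervals. This gives
$$
\limsup_{y\to\infty}\frac1{\log y}\sum_{p\le y}\delta_p^2\,\frac{\log p}p\le\frac{C_5(h(t)+2)}{\log R}\le C_6\,\frac{1+h(t)}{\log L}.
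$$
Next take $\lambda=2$ and $R=\lfloor L^{1/(m+2)}\rfloor$. Summation over dyadic intervals gives
$$
\limsup_{y\to\infty}\frac1y\sum_{p\le y}\delta_p^2\log p\le C_7\bigl(h(t)+L^{-1/(m+2)}\bigr).
$$
Both inequalities in \eqref{thin} now follow from the Cauchy--Schwarz inequality.
\end{proof}

We turn to truncated series. Let
$$f=(f_1,\dots,f_l)^{\mathsf T}=\sum_{k\ge0}a_kx^k,\qquad a_k\in\QQ^l,$$
be a solution of a $G$-system $qf'=Ef$, where $q=\sum q_ix^i\in\ZZ[x]$ and $E=\sum E_ix^i\in M_l(\ZZ[x])$ have degree at most $e$.
Fix rational numbers $\theta>0$ and $\nu$, and put $n_p=\theta p+\nu$. The usual choices are $n_p=p$ and $n_p=(p\pm1)/2$.
We call $p$ {\it admissible} if $n_p$ is an integer greater than $e$ and $a_k$ is $p$-integral for all $k<n_p$.
From now on only prime ideals above admissible primes are considered. Put
$$
F_p(x)=\sum_{k<n_p}a_kx^k,\qquad Z_{p,j}(x)=a_{n_p-j}\,x^{n_p-j}\quad(1\le j\le e+1),
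$$
so that $Z_p=(Z_{p,j})_j$ consists of the last terms of $F_p$.
For each $p$ let $c_p\in\ZZ_{(p)}^{\,r}$ be an arbitrary vector, with $r\ge0$ fixed. Its entries may be Bernoulli numbers, Fermat quotients,
Legendre symbols and so on. Finally, let
$$
V_p(x)=\bigl(F_p(x),\,Z_p(x),\,x^{n_p},\,c_p,\,p\bigr),
$$
and let $V=(X,Z,X_0,U,\varpi)$ be the corresponding list of variables. The {\it degree} of a polynomial in $V$ will mean its total degree in the variables other than $\varpi$.

\begin{theorem}\label{T1}
Let $d,s\ge1$. There is a constant $C$, depending only on $q,E,\theta,\nu,r,d$ and $s$, with the following property.
Let $t\in K$ have degree $L\ge2$ with $q(t)\ne0$, and let $P\in K[V]$ have degree at most $d$. Then there is $Q\in K[x][V]$, of degree at most $d$,
such that $Q(t,V)=P(V)$ and such that the set of $\pp$ with
$$
P(V_p(t))\equiv0\pmod{\pp^s}\qquad\text{and}\qquad Q(x,V_p(x))\not\equiv0\pmod{\pp^s}
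$$
satisfies \eqref{thin}.
\end{theorem}

\begin{proof}
In $qF_p'-EF_p$ the terms of degree less than $n_p-1$ cancel, as they do for $f$. Collecting the others, we get
$$
qF_p'=EF_p+\sum_{j=1}^{e+1}\Bigl((n_p-j)\sum_{i\ge j}q_ix^{i-1}-\sum_{i\ge j-1}E_ix^i\Bigr)Z_{p,j}.
$$
Moreover $xZ_{p,j}'=(n_p-j)Z_{p,j}$ and $x(x^{n_p})'=n_px^{n_p}$. In these equations replace $F_p$, $Z_p$, $x^{n_p}$ by $X$, $Z$, $X_0$, and
the coefficient $n_p$ by $\theta\varpi+\nu$. Together with $\partial U=\partial\varpi=0$ they define a derivation $\partial$ of $\QQ(x)[V]$ that extends $d/dx$.
The substitution $V=V_p(x)$ carries $\partial$ to $d/dx$.

The polynomials of degree at most $d$, taken modulo $\varpi^s$, form a differential module $\mathcal E_{d,s}$ of finite dimension over $\QQ(x)$.
In $\mathcal E_{1,1}$ the elements $1,Z,X_0,U$ span a direct sum of modules of the type $xy'=\alpha y$ with $\alpha\in\QQ$, and the quotient is given by
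the system $qy'=Ey$. Further, $\mathcal E_{d,1}$ is the $d$th symmetric power of $\mathcal E_{1,1}$, and $\mathcal E_{d,s}$ is an iterated extension of copies of
$\mathcal E_{d,1}$. By (i) and (ii), the matrix $B$ of $\partial$ in the monomial basis of $\mathcal E_{d,s}$ defines a $G$-system.
An integer multiple of $xq(x)$ clears its denominators and does not vanish at $t$.

Let $Y_p$ be the vector of the values of the basis monomials at $V_p(x)$. For almost all admissible $p$ it satisfies \eqref{family} for this system,
with any integer $\kappa\ge d(\theta+|\nu|)$. Terms of $P$ divisible by $\varpi^s$ may be copied into $Q$ unchanged, so we may assume that there are none and that $P\ne0$.
Apply Proposition~\ref{P1} to the coefficient vector $\beta$ of $P$, and let $Q$ be the polynomial with coefficient vector $b$.
\end{proof}

\section{Numerical congruences and identities}\label{Section4}

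The polynomial $Q$ in Theorem~\ref{T1} does not depend on $\pp$. This allows us to pass from truncated sums to infinite series.

\begin{theorem}\label{T2}
Let $f$, $t$ and $d$ be as in Theorem~\ref{T1}, and let $P\in K[X_1,\dots,X_l]$ have degree at most $d$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] The set of $\pp$ with $P(F_p(t))\equiv0\pmod\pp$ satisfies \eqref{thin}, with $C$ depending only on $q,E,\theta,\nu$ and $d$.
\item[(b)] There is $Q_0\in K[x][X]$, of degree at most $d$ in $X$, with
$$Q_0(x,f(x))=0\qquad\text{and}\qquad Q_0(t,X)=P(X).$$
In particular $P(f(t))=0$ for every analytic continuation of $f$ to $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{T1} with $s=1$ and $r=0$, and let $Q_0$ be obtained from $Q$ by setting $Z=0$ and $X_0=\varpi=0$. Then $Q_0(t,X)=P(X)$.
If (a) fails, then $Q(x,V_p(x))\equiv0\pmod\pp$ for infinitely many $\pp$. The entries of $f-F_p$ and $Z_p$, as well as $x^{n_p}$, are divisible by $x^{n_p-e-1}$, and $n_p\to\infty$.
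So each coefficient of the series $Q_0(x,f(x))$ is divisible by infinitely many $\pp$, and is zero.
\end{proof}

In the next theorem no differential system is given in advance, and the congruence may involve the power $t^{n_p}$ and the constants $c_p$.

\begin{theorem}\label{T3}
Let $f_1,\dots,f_g\in\QQ[[x]]$ be $G$-functions that are algebraically independent over $\QQ(x)$, and let $F_{1,p},\dots,F_{g,p}$ be their truncations.
Let $d\ge1$ and $r\ge0$. There is a constant $C$, depending only on the $f_i$ and on $\theta,\nu,d,r$, such that the following holds for all $t$ of degree $L\ge2$
outside a finite set depending only on the $f_i$. For any $c_p\in\ZZ_{(p)}^{\,r}$ and any $P\in K[X_1,\dots,X_g,X_0,U]$ of degree at most $d$, the set of $\pp$ with
\begin{equation}\label{exc}
\begin{split}
P\bigl(F_{1,p}(t),\dots,F_{g,p}(t),t^{n_p},c_p\bigr)&\equiv0\pmod\pp,\\
P(X_1,\dots,X_g,X_0,c_p)&\not\equiv0\pmod\pp
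\end{split}
\end{equation}
satisfies \eqref{thin}.
\end{theorem}

\begin{proof}
Complete $f_1,\dots,f_g$ to a vector $f=(f_1,\dots,f_l)^{\mathsf T}$ by adding the series $(x\,d/dx)^kf_i$, where $k\ge1$ is less than the order of the minimal
equation of $f_i$. By (i) and (ii), $f$ satisfies a $G$-system. Up to a finite set, the admissible primes are unchanged.
Let $\mathfrak J\subset\overline\QQ[x,X]$ be the ideal of all relations satisfied by $(x,f(x))$. The projection of its variety to the coordinates $(x,X_1,\dots,X_g)$
is dominant. So for almost all $t$ we have $q(t)\ne0$, and the fibre above $t$ has dense image in the coordinates $X_1,\dots,X_g$. For such $t$,
\begin{equation}\label{dominant}
G\in\mathfrak J\quad\text{and}\quad G(t,X)\in\overline\QQ[X_1,\dots,X_g]\qquad\Longrightarrow\qquad G(t,X)=0.
\end{equation}

Write $P=\sum_{k=0}^dP_k(X,U)X_0^k$ and $P^{(k)}=\sum_{i\ge k}P_iX_0^{i-k}$. Let $Q^{(k)}$ be the polynomial attached to $P^{(k)}$ by Theorem~\ref{T1} with $s=1$.
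Suppose that $\pp$ satisfies \eqref{exc} and that $t$ is a $\pp$-unit. Let $k$ be the least index with $P_k(X,c_p)\not\equiv0\pmod\pp$.
Then $P^{(k)}(V_p(t))\equiv0\pmod\pp$. We claim that $Q^{(k)}(x,V_p(x))\not\equiv0\pmod\pp$ for almost all such $\pp$.
Our set is then covered by a finite set and $d+1$ sets satisfying \eqref{thin}, and the theorem follows.

Put $G(x,X)=Q^{(k)}(x,X,0,0,c_p,0)$. It lies in a finite-dimensional $K$-space $\mathcal G$ of polynomials of bounded degree, which does not depend on $p$.
There is $n_0$ such that an element of $\mathcal G$ belongs to $\mathfrak J$ as soon as its value at $(x,f(x))$ is divisible by $x^{n_0}$.
Consider two families of linear forms on $\mathcal G$: the first $n_0$ coefficients of $G(x,f(x))$, and the coefficients in $G(t,X)$ of the monomials that
involve $X_{g+1},\dots,X_l$. By \eqref{dominant}, every coefficient of $G(t,X)$ is a fixed $K$-linear combination of these forms.

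For our $G$ the second family vanishes, since $G(t,X)=P_k(X,c_p)$. If $Q^{(k)}(x,V_p(x))\equiv0\pmod\pp$ and $p$ is large, then the first family vanishes
modulo $\pp$, as in the proof of Theorem~\ref{T2}. This gives $P_k(X,c_p)\equiv0\pmod\pp$, contrary to the choice of $k$.
\end{proof}

By Northcott's theorem, only finitely many algebraic numbers have bounded height and bounded degree. So we obtain the following statement.

\begin{corollary}\label{C1}
In Theorem~\ref{T3}, fix $H,\varepsilon>0$. For all but finitely many algebraic numbers $t$ with $h(t)\le H$, every set \eqref{exc} has upper logarithmic
density less than $\varepsilon$. If moreover almost all primes are admissible and $\varepsilon\le1$, then for these $t$ no nonzero polynomial of degree at most $d$
with algebraic coefficients vanishes at $(F_{1,p}(t),\dots,F_{g,p}(t),t^{n_p})$ modulo almost all $\pp$.
\end{corollary}

\section{Some special cases}\label{Section5}

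We begin with the sums \eqref{sums} and the finite polylogarithms.

\begin{corollary}\label{C2}
For every $g\ge1$, the conclusions of Theorem~\ref{T3} and Corollary~\ref{C1} hold for the $2g$ sums
$$
\sum_{k=0}^{(p-3)/2}\frac{\binom{2k}{k}t^k}{(2k+1)^j},\qquad\sum_{k=1}^{(p-3)/2}\frac{\binom{2k}{k}t^k}{k^j}\qquad(1\le j\le g)
$$
with $n_p=(p-1)/2$, and for the $g$ sums $\sum_{k=1}^{p-1}t^k/k^j$, $1\le j\le g$, with $n_p=p$.
\end{corollary}

\begin{proof}
The infinite series are $G$-functions and almost all primes are admissible, so only algebraic independence has to be checked.
Let $A_j(x)$ and $D_j(x)$ be the two binomial series, and put $x=y^2/4$. On the conic $y^2+v^2=1$ consider the forms
$$
\omega_0=\frac{dy}y,\qquad\omega_1=\frac{dy}v,\qquad\omega_2=\Bigl(\frac1v-1\Bigr)\frac{dy}y.
$$
Then $yA_j$ and $2^{-j}D_j$ are the iterated integrals, starting at $(0,1)$, of the words $\omega_1\omega_0^{j-1}$ and $\omega_2\omega_0^{j-1}$.
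The residues of $(\omega_0,\omega_1,\omega_2)$ are $(1,0,0)$ at $(0,1)$ and $(1,0,-2)$ at $(0,-1)$, and $\omega_1$ has nonzero residues at infinity.
So no nonzero linear combination of the three forms is exact. By \cite{DDMS}, the regularized iterated integrals of all words are then linearly independent over the function field.
By Radford's theorem \cite{Ra}, the Lyndon words are algebraically independent in the shuffle algebra, and our words are Lyndon words for the order
$\omega_1<\omega_2<\omega_0$. For the polylogarithms, use the forms $dx/(1-x)$ and $dx/x$ in the same way.
\end{proof}

Several of the evaluations in \cite[Section 4]{HHT} take place at $t=\frac14\sin^2(\pi/n)$, with $n=2,3,4,6$ and $10$. These points have bounded height as $n$ varies.
By Corollary~\ref{C2}, formulae of bounded degree in a bounded number of rational constants, such as $B_{p-3}$ and $q_p(2)$, exist for only finitely many $n$.

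Our second application concerns congruences of Ramanujan type.

\begin{corollary}\label{C3}
For every $l\ge2$ there is a constant $C$ with the following property. Let $t\in K$, and let $A\in K[k]$ be a nonzero polynomial of degree less than $l$. If
$$
\sum_{k=0}^{p-1}A(k)\binom{2k}{k}^lt^k\equiv0\pmod\pp
$$
on a set of prime ideals of upper logarithmic density $\delta$, then
$$
\delta^2\log[\QQ(t):\QQ]\le C\,(1+h(t)).
$$
\end{corollary}

\begin{proof}
We may assume that $t\notin\QQ$. The series $f_1=\sum\binom{2k}{k}^lx^k$ satisfies a hypergeometric equation of order $l$, with finite singularities $0$ and $4^{-l}$,
which is irreducible \cite{BH}. Put $f_{i+1}=xf_i'$. A relation over $\overline\QQ(x)$ between $1,f_1,\dots,f_l$ would give, after at most one differentiation,
an equation for $f_1$ that has order less than $l$ or is reducible of order $l$. So these series are linearly independent, and case (b) of Theorem~\ref{T2} with $d=1$ cannot occur.
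\end{proof}

Finally we show that the logarithm in Corollary~\ref{C3}, and hence in \eqref{thin}, is best possible. Take $l=2$ and $A=1$.
Let $y^2=x(x-1)(x-\lambda_n)$ be an elliptic curve with complex multiplication by the order $\ZZ[2^ni]$, and put $t_n=\lambda_n/16$. Then
$$
\sum_{k=0}^{p-1}\binom{2k}{k}^2t_n^k\equiv\sum_{k=0}^{(p-1)/2}\binom{(p-1)/2}{k}^2\lambda_n^k\pmod\pp,
$$
and up to sign the right-hand side is the Hasse invariant. By Deuring's theorem it vanishes for almost all $\pp$ above the primes $p\equiv3\pmod4$, so $\delta\ge1/2$.
The degree of $t_n$ is at least the class number $2^{n-1}$. The curve is linked to $y^2=x^3-x$ by an isogeny of degree $2^n$, and such an isogeny changes
the height of the $j$-invariant by $O(n)$ \cite{Pa}. Thus $[\QQ(t_n):\QQ]\to\infty$, while $1+h(t_n)=O(\log[\QQ(t_n):\QQ])$.

\begin{thebibliography}{99}

\bibitem{An1} Y.~Andr\'e, {\it $G$-functions and geometry}, Aspects of Mathematics E13, Vieweg, Braunschweig, 1989.

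\bibitem{An2} Y.~Andr\'e, {\it S\'eries Gevrey de type arithm\'etique, I}, Ann. of Math. {\bf 151} (2000), 705--740.

\bibitem{Ba} H.~Bachmann, {\it There are infinitely many non-Wolstenholme and non-Wieferich primes}, arXiv:2612.09531.

\bibitem{BB} D.~Bertrand and F.~Beukers, {\it \'Equations diff\'erentielles lin\'eaires et majorations de multiplicit\'es},
Ann. Sci. \'Ecole Norm. Sup. {\bf 18} (1985), 181--192.

\bibitem{Be} F.~Beukers, {\it A refined version of the Siegel--Shidlovskii theorem}, Ann. of Math. {\bf 163} (2006), 369--379.

\bibitem{BH} F.~Beukers and G.~Heckman, {\it Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. {\bf 95} (1989), 325--354.

\bibitem{Bo} E.~Bombieri, {\it On $G$-functions}, Recent progress in analytic number theory, Vol.~2, Academic Press, London, 1981, 1--67.

\bibitem{BZ} E.~Bombieri and U.~Zannier, {\it A note on heights in certain infinite extensions of $\QQ$}, Rend. Lincei Mat. Appl. {\bf 12} (2001), 5--14.

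\bibitem{DDMS} M.~Deneufch\^atel, G.~H.~E.~Duchamp, V.~Hoang Ngoc Minh and A.~I.~Solomon,
{\it Independence of hyperlogarithms over function fields via algebraic combinatorics}, Lecture Notes in Comput. Sci. {\bf 6742}, Springer, 2011, 127--139.

\bibitem{DGS} B.~Dwork, G.~Gerotto and F.~J.~Sullivan, {\it An introduction to $G$-functions}, Ann. of Math. Studies 133, Princeton Univ. Press, 1994.

\bibitem{EGA} A.~Grothendieck, {\it \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES {\bf 28} (1966).

\bibitem{HHT} Kh.~Hessami Pilehrood, T.~Hessami Pilehrood and R.~Tauraso, {\it Congruences concerning Jacobi polynomials and Ap\'ery-like formulae},
Int. J. Number Theory {\bf 8} (2012), 1789--1811.

\bibitem{In} E.~L.~Ince, {\it Ordinary differential equations}, Dover, New York, 1956.

\bibitem{KZ} M.~Kaneko and D.~Zagier, {\it Finite multiple zeta values}, Proceedings of the 17th MSJ-SI, to appear.

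\bibitem{La} M.~Laurent, {\it Linear forms in two logarithms and interpolation determinants}, Acta Arith. {\bf 66} (1994), 181--199.

\bibitem{LZ} F.~Luca and W.~Zudilin, {\it Irrationality and transcendence questions in the `poor man's ad\`ele ring'}, Ramanujan J. {\bf 67} (2025), Paper No.~88.

\bibitem{Ma} T.~Matsusaka, {\it One of the numbers $Z_{\mathcal A}(3)$ and $Z_{\mathcal A}(5)$ is non-zero}, arXiv:2611.36287.

\bibitem{MS} T.~Matsusaka and S.~Seki, {\it Some results on naive transcendence in the ring of integers modulo infinitely large primes}, arXiv:2604.25566.

\bibitem{Pa} F.~Pazuki, {\it Modular invariants and isogenies}, Int. J. Number Theory {\bf 15} (2019), 569--584.

\bibitem{Ra} D.~E.~Radford, {\it A natural ring basis for the shuffle algebra and an application to group schemes}, J. Algebra {\bf 58} (1979), 432--454.

\bibitem{Ro} J.~Rosen, {\it A finite analogue of the ring of algebraic numbers}, J. Number Theory {\bf 208} (2020), 59--71.

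\bibitem{W1} {\it More than one third of primes are non-Wieferich}, arXiv:2612.36233.

\bibitem{W2} {\it More than one quarter of primes are non-Wolstenholme}, arXiv:2612.34727.

\end{thebibliography}

\end{document}
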